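\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\re}{Re}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\oo}{\mathrm{o}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\varepsilon}

\title{Zeros of the zeta function: the Szeg{\H o} theorem\\ in $\HH^{1/2}$ and exponential moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under the Riemann hypothesis, mesoscopic linear statistics of the zeros of $\zeta$ are known to converge to a Gaussian field when the test functions have essentially two derivatives. We prove this convergence for all test functions in $\HH^{1/2}$ with mild decay, outside a set of scales of vanishing logarithmic measure. No scale is exceptional if $\hat f(\xi)=\oo(1/\xi)$, and this condition cannot be weakened without disproving the Alternative Hypothesis. For absolutely continuous test functions we also obtain the asymptotics of the Laplace transform, as in the original strong Szeg{\H o} theorem, even when the variance diverges. This proves the positive integer moment case of a conjecture of Ostrovsky.
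\end{abstract}

\section{Introduction}

The zeros of $\zeta$ have been compared with eigenvalues of random matrices ever since Montgomery's work on their pair correlation \cite{Mon}. We assume the Riemann hypothesis throughout. The non-trivial zeros, repeated according to multiplicity, are written $1/2+\ii\gamma$, and $\gamma_1\leq\gamma_2\leq\dots$ are the positive ordinates. At the scale of the mean spacing, the comparison has been proved only for test functions with restricted Fourier support, both for correlations \cite{Mon,RudSar} and for linear statistics \cite{HugRud}. As Lagarias and Rodgers showed \cite{LagRod}, these results leave room for the \emph{Alternative Hypothesis}, which we take in the form
\begin{equation}\label{AH}
\operatorname{dist}\left(\tilde\gamma_{n+1}-\tilde\gamma_n,\tfrac12\mathbb{Z}\right)\underset{n\to\infty}{\longrightarrow}0,
\qquad \tilde\gamma=\frac{\gamma}{2\pi}\log\gamma.
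\end{equation}
This hypothesis is expected to be false, but to our knowledge it has not been disproved. In particular it is compatible with the recent bound $\liminf(\tilde\gamma_{n+1}-\tilde\gamma_n)\leq 1/2$ of Bondarenko and Heap \cite{BonHea}.

On larger scales the fluctuations are Gaussian, as found by Selberg \cite{Sel} and Fujii \cite{Fuj} for the number of zeros in an interval. The model for general test functions is the strong Szeg{\H o} theorem (see \cite{Sim}). If $e^{\ii\theta_1},\dots,e^{\ii\theta_n}$ are the eigenvalues of a Haar unitary matrix and $f(\theta)=\sum_{k\neq0}c_ke^{\ii k\theta}$ is real, it gives
\begin{equation}\label{Szego}
\log\E\, e^{\sum_j f(\theta_j)}\underset{n\to\infty}{\longrightarrow}\frac12\sum_k|k||c_k|^2
\end{equation}
as soon as the right side is finite. Diaconis and Evans \cite{DiaEva} proved a central limit theorem under the weaker assumption that the partial sums of this series vary slowly, and Soshnikov \cite{Sos} treated mesoscopic scales.

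To describe the arithmetic counterpart, let $\tau$ be uniform on $[t,2t]$, let $L=\log t$, and for $1\leq\lambda\leq L$ put
$$
S_{t,\lambda}(f)=\sum_\gamma f(\lambda(\gamma-\tau))-\frac{N}{2\pi}\int f,\qquad N=\frac{L}{\lambda}.
$$
A scale $\lambda=\lambda_t$ is \emph{mesoscopic} if $\lambda\to\infty$ and $N\to\infty$ as $t\to\infty$. With $\hat f(\xi)=\int f(x)e^{-\ii\xi x}\rd x$, we define, for real functions,
$$
\langle f,g\rangle_{\HH^{1/2}}=\frac1{4\pi^2}\int|\xi|\hat f(\xi)\overline{\hat g(\xi)}\rd\xi,
\qquad
\sigma_f(N)^2=\frac1{2\pi^2}\int_0^N\xi|\hat f(\xi)|^2\rd\xi,
$$
so that $\|f\|_{\HH^{1/2}}=\sigma_f(\infty)$. We say that $\sigma_f$ is slowly varying if $\sigma_f(2N)/\sigma_f(N)\to1$.

Bourgade and Kuan \cite{BouKua} proved that, at mesoscopic scales, the $S_{t,\lambda}(f)$ converge in law to the Gaussian field with covariance $\langle\cdot,\cdot\rangle_{\HH^{1/2}}$. They assume that $f'$ has bounded variation, and that $f,f',f''$ and $\hat f$ satisfy decay conditions. When $f$ itself has bounded variation and $\sigma_f(\infty)=\infty$, they proved under similar decay conditions that $S_{t,\lambda}(f)/\sigma_f(N)$ is asymptotically normal. Rodgers \cite{Rod} independently obtained results of both kinds for compactly supported $f$, and Maples and Rodgers \cite{MapRod} proved the second one without the Riemann hypothesis. The finite variance theorem falls short of (\ref{Szego}) in two respects. It requires two derivatives instead of half of one, and it gives no information on the Laplace transform. This paper addresses both points.

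We call $f:\RR\to\RR$ \emph{admissible} if, for some $\delta\in(0,1)$,
\begin{equation}\label{adm}
\|f\|_\delta^2:=\int(1+|x|)^{1+4\delta}f(x)^2\rd x<\infty.
\end{equation}
This involves no smoothness. It holds for any locally square integrable function which is $\OO(|x|^{-1-\e})$ at infinity. We write $\Rightarrow$ for convergence in law together with convergence of all second moments, and $\mathcal N$ for a standard Gaussian variable. Our first result reaches the classes of Szeg{\H o} and of Diaconis and Evans.

\begin{theorem}\label{thm:ae}
Assume the Riemann hypothesis, and let $\beta_t$ be a mesoscopic scale.

(i) Let $f_1,\dots,f_k$ be admissible functions in $\HH^{1/2}$. There are sets $\mathcal E_t\subset[1,\beta_t]$ with $\int_{\mathcal E_t}\rd\lambda/\lambda\to0$ such that, whenever $\lambda=\lambda_t\in[1,\beta_t]\setminus\mathcal E_t$ tends to infinity,
\begin{equation}\label{field}
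(S_{t,\lambda}(f_1),\dots,S_{t,\lambda}(f_k))\Rightarrow(G_1,\dots,G_k),
\end{equation}
a centered Gaussian vector with $\E(G_iG_j)=\langle f_i,f_j\rangle_{\HH^{1/2}}$.

(ii) Let $f\neq0$ be admissible, with $\sigma_f$ slowly varying. There are sets $\mathcal E_t\subset[\beta_t/2,\beta_t]$ with $\int_{\mathcal E_t}\rd\lambda/\lambda\to0$ such that, whenever $\lambda=\lambda_t\in[\beta_t/2,\beta_t]\setminus\mathcal E_t$,
\begin{equation}\label{clt}
S_{t,\lambda}(f)/\sigma_f(N)\Rightarrow\mathcal N.
\end{equation}
\end{theorem}

In (i) the range of scales may have logarithmic measure of order $\log\log t$, and the total measure of the exceptions still tends to zero. In particular, if $\lambda$ is drawn uniformly from $[\beta_t/2,\beta_t]$, independently of $\tau$, the convergence in law holds for every admissible function of $\HH^{1/2}$. The next theorem gives a condition under which there are no exceptions.

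\begin{theorem}\label{thm:all}
Assume the Riemann hypothesis. If $f\neq0$ is admissible and
\begin{equation}\label{H}
\xi\hat f(\xi)=\oo(\sigma_f(\xi))\qquad\text{as }\xi\to\infty,
\end{equation}
then (\ref{clt}) holds at every mesoscopic scale. In particular, (\ref{field}) holds at every mesoscopic scale if the $f_i$ are admissible, belong to $\HH^{1/2}$, and satisfy $\xi\hat f_i(\xi)\to0$.
\end{theorem}

This contains both theorems of \cite{BouKua}. By the Riemann--Lebesgue lemma it applies to every admissible $f$ with an integrable weak derivative, such as $(1-x^2)_+^a$ for any $a>0$. It also allows jumps and logarithmic singularities, for which $\xi\hat f(\xi)$ is bounded and $\sigma_f$ diverges.

We do not prove that $\mathcal E_t$ can always be taken empty in Theorem \ref{thm:ae}, although random matrix theory suggests so. Doing this for a single function not covered by Theorem \ref{thm:all} would disprove (\ref{AH}).

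\begin{proposition}\label{prop:AH}
Assume the Riemann hypothesis and (\ref{AH}). Let $f\neq0$ be admissible, with $\sigma_f$ slowly varying. If (\ref{H}) fails, then (\ref{clt}) fails at some mesoscopic scale. If in addition $\xi\hat f(\xi)=\OO(\sigma_f(\xi))$ as $\xi\to\infty$, the convergence in law itself fails.
\end{proposition}

An example is $f(x)=\varphi(x)\sum_{j\geq1}2^{-j}\cos(2^jx)$, with $\varphi\geq0$ a smooth bump function. It belongs to $\HH^s$ for every $s<1$, and $\xi\hat f(\xi)$ is bounded but does not tend to zero.

We now turn to the Laplace transform. For $f$ of bounded variation, let
$$
w_f(h)=\sup_{|y|\leq h}\int\big|\rd\big(f(\cdot+y)-f\big)\big|.
$$
This is at most $2\int|\rd f|$, and it tends to $0$ with $h$ if $f$ is absolutely continuous.

\begin{theorem}\label{thm:lap}
Assume the Riemann hypothesis, and fix $\delta\in(0,1)$ and $B\geq1$. Uniformly for $t\geq t_0(\delta,B)$, $1\leq\lambda\leq\log t$, and all real $f$ with
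\begin{equation}\label{BV}
\|f\|_\delta+\int(1+|x|)^\delta|\rd f(x)|\leq B,
\end{equation}
we have
$$
\log\E\, e^{S_{t,\lambda}(f)}=\frac12\sigma_f(N)^2+\OO_{\delta,B}\left(\frac1\lambda+\sqrt{w_f(1/N)}\right).
$$
\end{theorem}

For the functions in the main theorem of \cite{BouKua}, this is the exact analogue of (\ref{Szego}), with error $\OO(\lambda^{-1}+N^{-1/2})$. For any $f\in\HH^{1/2}$ satisfying (\ref{BV}), it shows that all exponential moments stay bounded. Hence $\E\, e^{zS_{t,\lambda}(f)}\to\exp(z^2\|f\|_{\HH^{1/2}}^2/2)$ for every complex $z$, at all scales allowed by Theorem \ref{thm:ae} or Theorem \ref{thm:all}. For $f=\ind_{[0,1]}$ and fixed real $z$, it gives $\E\, e^{zS_{t,\lambda}(f)}\asymp N^{z^2/(2\pi^2)}$. The closest earlier results that we know are the upper bounds of Najnudel \cite{Naj} and Inoue \cite{Ino} for exponential moments of $\arg\zeta$ at one point.

The test function in Theorem \ref{thm:lap} may depend on $t$. Ostrovsky \cite{Ost} conjectured that exponentials of smoothed counting functions of the zeros have, after rescaling, the Mellin transforms of lognormal multiplicative chaos (see \cite{LamOstSim} for the random matrix setting). We obtain the strong form of this conjecture, for his first statistic, at positive integers. Let $\varphi\geq0$ be smooth, supported in $(-1/2,1/2)$ and of integral one. Put $\varphi_\e=\e^{-1}\varphi(\cdot/\e)$ and $c_\varphi=-\iint\varphi(x)\varphi(y)\log|x-y|\rd x\rd y$.

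\begin{corollary}\label{cor}
Assume the Riemann hypothesis. Let $\lambda$ be mesoscopic, and let $\e=\e_t\to0$ with $\e N\to\infty$. For $\mu>0$ and any integer $1\leq n<2/\mu$,
\begin{multline*}
(\e e^{-c_\varphi})^{\mu n(n+1)/2}\,
\E\left(\int_0^1e^{\pi\sqrt{2\mu}\,S_{t,\lambda}(\ind_{[0,u]}*\varphi_\e)}\rd u\right)^n\\
\underset{t\to\infty}{\longrightarrow}
\int_{[0,1]^n}\prod_iu_i^{\mu n}\prod_{i<j}|u_i-u_j|^{-\mu}\rd u_1\cdots\rd u_n.
\end{multline*}
\end{corollary}

The proofs start, as in \cite{Rod}, by applying the explicit formula to the low frequencies of $f$ (Section 2). Earlier arguments bound the high frequencies in absolute value, zero by zero. We keep their cancellation, by expressing them through Montgomery's form factor. This factor is known to be bounded on average, and integration over $\rd\lambda/\lambda$ then produces exactly the $\HH^{1/2}$ norm, as in Calder\'on's identity for wavelets (Section 3). Proposition \ref{prop:AH} reflects the known fact that, under (\ref{AH}), the form factor has peaks at even integers \cite{FarGonLee,Bal}. For Theorem \ref{thm:lap} (Section 4) we use band-limited majorants as in \cite{GolGon}. We combine them with the decomposition of the primes that Harper \cite{Har} introduced to sharpen Soundararajan's moment bounds \cite{Sou}, and with the truncated exponentials of Radziwi{\l}{\l} and Soundararajan \cite{RadSou}. That method usually loses a constant factor. Here the loss is controlled by $w_f$, which is why we obtain an asymptotic formula.

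Finally, a proof of the Riemann hypothesis, formalized in Lean, was announced by Alp\"oge in November 2026; see the account \cite{RH}. We use only its statement, and keep it as an explicit hypothesis. Granting that proof, the hypothesis can be deleted from all the results above.

\section{Truncated explicit formula}

From now on $t$ is large, $S=S_{t,\lambda}(f)$, and $a\ll b$ means $a=\OO(b)$. Constants may depend on $\delta$ and on a bound for $\|f\|_\delta$, or on $B$ when (\ref{BV}) is assumed. By the Cauchy--Schwarz inequality $\int(1+|x|)^\delta|f|\ll1$, so $\hat f$ is bounded and H\"older continuous of order $\delta$. We put
$$m(\xi)=\xi\hat f(\xi).$$
There are $\OO(\log(2+|u|))$ ordinates in $[u,u+1]$, so for $G\geq0$
\begin{equation}\label{first}
\E\sum_\gamma G(\gamma-\tau)=\frac1t\int G(v)\,\#\{\gamma\in[t+v,2t+v]\}\rd v\ll\int G(v)\log(t+|v|)\rd v.
\end{equation}
Thus the series defining $S$ converges absolutely almost surely, and $f$ may be changed on a null set. We will often use the mean value theorem \cite{MonVau},
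\begin{equation}\label{MV}
\E\Big|\sum_{n\leq t}c_nn^{-\ii\tau}\Big|^2\ll\sum_{n\leq t}|c_n|^2.
\end{equation}

Fix a real even Schwartz function $\phi$ such that $0\leq\hat\phi\leq1$, $\hat\phi=1$ on $[-1/2,1/2]$, and $\hat\phi=0$ outside $[-1,1]$. Write $\phi_M=M\phi(M\cdot)$, and define
$$
D_\ell=-\frac1\pi\re\sum_{n\geq2}\frac{\Lambda(n)}{\sqrt n\log n}\,m\left(\frac{\log n}\lambda\right)\hat\phi\left(\frac{\log n}\ell\right)n^{-\ii\tau}.
$$
The $n$th coefficient is $\OO(\Lambda(n)/(\lambda\sqrt n))$. Therefore the terms $n=p^r$ with $r\geq3$ contribute $\OO(1/\lambda)$ for every $\tau$. The aim of this section is to compare $S$ with $D_\ell$ in two ways. The first involves a version of the form factor,
$$
F_t(\alpha)=\frac1{tL}\Big|\sum_{2t/3\leq\gamma\leq7t/3}t^{\ii\alpha\gamma}\Big|^2,
\qquad
I_t(f,N)=\int_{\delta/2}^\infty|m(\alpha N)|^2\frac{F_t(\alpha)}{\alpha^2}\rd\alpha .
$$
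It is essential that $F_t$ does not depend on $\lambda$.

\begin{proposition}\label{prop:L2}
Let $f$ satisfy (\ref{adm}) and let $1\leq\lambda\leq L$. There is a real function $W\in L^2(\RR)$, whose Fourier transform vanishes on $[-\delta L/2,\delta L/2]$, such that
$$
\E|S-D_{\delta L}-W(\tau)|^2\ll\lambda^{-2},\qquad\frac1t\int_\RR W^2\leq I_t(f,N).
$$
Moreover, uniformly in $a\in\RR$,
\begin{equation}\label{F}
\int_a^{a+1}F_t(\alpha)\rd\alpha\ll1.
\end{equation}
\end{proposition}

Bounds of the type (\ref{F}) are classical \cite{Gol}; we include the short proof. The second comparison is pointwise. For $|z|=1$ let
$$
a_p(z)=\re\left(b_pz-\frac{m(2\log p/\lambda)}{2\pi p}z^2\right),\qquad b_p=-\frac{m(\log p/\lambda)}{\pi\sqrt p},
$$
and put $A_\ell=\sum_{\log p\leq\ell}a_p(p^{-\ii\tau})$. Denote by $\mathcal Q_\ell$ the set of polynomials
$$
Q=\sum_{\log p\leq\ell}q_p(p^{-\ii\tau}),\qquad q_p(z)=\re(c_pz+c_p'z^2),\quad|c_p|+|c'_p|\leq\frac{\log p}{\ell\sqrt p}.
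$$

\begin{proposition}\label{prop:pw}
Let $f$ satisfy (\ref{BV}), let $1\leq\lambda\leq L$ and $1\leq\ell\leq\delta L$, and put $K=L/\ell$, $w=w_f(1/N)$. There are $Q,Q'\in\mathcal Q_\ell$ such that, almost surely,
$$
|S-A_\ell|\ll\min(1,Kw)\,(K+|Q|+|Q'|)+\lambda^{-1}.
$$
\end{proposition}

Both propositions rest on the following lemma.

\begin{lemma}\label{lem:expl}
Let $\Phi$ be a fixed even entire function, real on $\RR$, with $\hat\Phi$ supported in $[-1,1]$ and $\Phi(x+\ii y)\ll e^{|y|}/(1+x^2)$. For $1\leq\ell\leq\delta L$, $\tau\in[t,2t]$ and $v\in\RR$,
\begin{multline*}
\ell\sum_\gamma\Phi(\ell(\gamma-\tau-v))=\frac{\hat\Phi(0)}{2\pi}L
-\frac1\pi\sum_n\frac{\Lambda(n)}{\sqrt n}\hat\Phi\left(\frac{\log n}\ell\right)\cos((\tau+v)\log n)\\
+\OO\left(1+t^{-\delta/4}|v|^\delta\right).
\end{multline*}
\end{lemma}

\begin{proof}
For $h$ entire, real on $\RR$, and $\OO((1+|z|)^{-2})$ in the strip $|\operatorname{Im}z|\leq1$, the Guinand--Weil formula (see \cite[Lemma 1]{GolGon}) reads
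$$
\sum_\gamma h(\gamma)=h(\tfrac\ii2)+h(-\tfrac\ii2)+\frac1{2\pi}\int h\,\Omega-\frac1{2\pi}\sum_n\frac{\Lambda(n)}{\sqrt n}\big(\hat h(\log n)+\hat h(-\log n)\big),
$$
where $\Omega(x)=\re\frac{\Gamma'}\Gamma(\frac14+\frac{\ii x}2)-\log\pi=\log(2+|x|)+\OO(1)$. Take $h(x)=\ell\Phi(\ell(x-u))$ with $u=\tau+v$. The last sum is then the one in the statement. As $\Omega(x)=\log(2+|u|)+\OO(\log(2+|x-u|))$, we have $\int h\,\Omega=\hat\Phi(0)\log(2+|u|)+\OO(1)$. The error is therefore
$$
\ll1+|\log(2+|u|)-L|+\frac{Lt^{\delta/2}}{1+u^2}.
$$
This is $\OO(1)$ if $|v|\leq t/2$, and $\OO(t^{-\delta/4}|v|^\delta)$ otherwise.
\end{proof}

We use the lemma for two functions. The first is $\phi$. Let $M=\ell/\lambda$, take $v=y/\lambda$, and integrate against $f(y)\rd y/\lambda$. The left side becomes $\sum_\gamma(f*\phi_M)(\lambda(\gamma-\tau))$, so
\begin{equation}\label{split}
S=D_\ell+\sum_\gamma g(\lambda(\gamma-\tau))+\OO(1/\lambda),\qquad g=f-f*\phi_M.
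\end{equation}
The second function, for which we now reserve the letter $\Phi$, is
$$
\Phi(x)=\frac{\sin^2(x/2)}{x^2}+\frac{\cos^2(x/2)}{(x-\pi)^2}+\frac{\cos^2(x/2)}{(x+\pi)^2}\gg\frac1{1+x^2}.
$$
Let $\nu_R(u)$ be the number of ordinates in $[u-R/L,u+R/L]$. For fixed $R$ we have $\nu_R(u)\ll_R\sum_\gamma\Phi(\delta L(\gamma-u))$. Lemma \ref{lem:expl}, (\ref{MV}) and $\sum_{n\leq t}\Lambda(n)^2/n\ll L^2$ give
\begin{equation}\label{local}
\E\,\nu_R(\tau+v)^2\ll_R1\qquad(|v|\leq t/2).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:L2}]
Use (\ref{split}) with $\ell=\delta L$, so that $M=\delta N$, and define
$$W(u)=\sum_{2t/3\leq\gamma\leq7t/3}g(\lambda(\gamma-u)).$$
Then $|\hat W(\alpha L)|^2=\lambda^{-2}|\hat g(\alpha N)|^2\,tL\,F_t(\alpha)$. Since $|\hat g|\leq|\hat f|$ and $\hat g=0$ on $[-M/2,M/2]$, the support condition holds, and Plancherel's formula gives
$$
\frac1t\int W^2=\frac{N^2}{2\pi}\int|\hat g(\alpha N)|^2F_t(\alpha)\rd\alpha\leq I_t(f,N).
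$$
The remaining zeros satisfy $|\gamma-\tau|\geq t/3$. By the Cauchy--Schwarz inequality, the square of their contribution to (\ref{split}) is at most
$$
\sum_{|\gamma-\tau|\geq t/3}|\gamma-\tau|^{-1-2\delta}\sum_{|\gamma-\tau|\geq t/3}|\gamma-\tau|^{1+2\delta}g(\lambda(\gamma-\tau))^2.
$$
The first factor is $\ll Lt^{-2\delta}\ll\lambda^{-2}$. By (\ref{first}), the second has expectation $\ll\|g\|_\delta^2$. This is $\OO(1)$ by Minkowski's inequality, because $M\geq\delta$.

For (\ref{F}), bound $\ind_{[a,a+1]}(\alpha)$ by a multiple of $\sin^2(\frac{\alpha-a}2)/(\alpha-a)^2$, whose Fourier transform is bounded and supported in $[-1,1]$. Expanding the square in $F_t$, we get
$$
\int_a^{a+1}F_t\ll\frac1{tL}\#\left\{\gamma,\gamma'\in[\tfrac{2t}3,\tfrac{7t}3]:|\gamma-\gamma'|\leq\tfrac1L\right\}
\ll\frac1t\int_{t/2}^{5t/2}\nu_2(u)^2\rd u,
$$
which is bounded by (\ref{local}).
\end{proof}

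\begin{proof}[Proof of Proposition \ref{prop:pw}]
Put $\theta=\min(1,Kw)$ and $M=\ell/\lambda=N/K$. The function $w_f$ is subadditive and bounded, so
\begin{equation}\label{mod}
w_f(y/M)\ll(1+y)\theta\qquad(y\geq0).
\end{equation}
The Fourier transform of $\rd f$ at $\xi$ is $\ii m(\xi)$, and a translation by $\pi/\xi$ changes its sign. Hence
\begin{equation}\label{msmall}
|m(\xi)|\leq\tfrac12w_f(\pi/\xi)\ll\theta\qquad(\xi\geq M/2).
\end{equation}
Up to $\OO(1/\lambda)$, the difference $D_\ell-A_\ell$ involves only terms $n\in\{p,p^2\}$ with $\log p\leq\ell$ and $\log n>\ell/2$. These have $\log p>\ell/4$, and their coefficients are $\OO(\theta/\sqrt p)$ by (\ref{msmall}). Thus $|D_\ell-A_\ell|\ll\theta|Q'|+1/\lambda$ for some $Q'\in\mathcal Q_\ell$.

It remains to bound the sum over zeros in (\ref{split}). Let $\psi(x)=\ind_{x\geq0}-\int_{-\infty}^x\phi$. This function decays rapidly, so $|\psi|\ll\Phi$. Since $f=\ind_{[0,\infty)}*\rd f$ almost everywhere, we have $g=\psi(M\cdot)*\rd f$. Moreover $\hat\psi(\xi)=(1-\hat\phi(\xi))/(\ii\xi)$ vanishes on $[-1/2,1/2]$, so $\psi(M\cdot)*\phi_{M/2}=0$. Therefore
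$$
g=\psi(M\cdot)*\kappa,\qquad\kappa=\rd f-\phi_{M/2}*\rd f.
$$
By (\ref{mod}), the total mass of $|\kappa|$ is at most $\int|\phi(y)|w_f(2|y|/M)\rd y\ll\theta$. Also $\int|y/\lambda|^\delta|\kappa|(\rd y)\ll1$, by (\ref{BV}) and because $M\lambda=\ell\geq1$. We now have
$$
\Big|\sum_\gamma g(\lambda(\gamma-\tau))\Big|\ll\int\sum_\gamma\Phi(\ell(\gamma-\tau-y/\lambda))\,|\kappa|(\rd y),
$$
and we apply Lemma \ref{lem:expl} under the integral. The main term contributes $\OO(\theta K)$. Primes and their squares contribute $C\theta Q$ for a constant $C$ and some $Q\in\mathcal Q_\ell$. Higher powers and the error term contribute $\OO(\theta+t^{-\delta/4})$, and $t^{-\delta/4}\ll1/\lambda$.
\end{proof}

\section{Central limit theorems}

We begin with the variance of the sum over primes. Only the H\"older continuity of $\hat f$ is needed to compute it.

\begin{lemma}\label{lem:var}
For admissible $f$, uniformly in $\ell>0$ and $\lambda\geq1$,
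$$\frac12\sum_{\log p\leq\ell}|b_p|^2=\sigma_f(\ell/\lambda)^2+\OO(\lambda^{-2}).$$
\end{lemma}

\begin{proof}
The function $H(u)=|\hat f(u/\lambda)|^2$ is bounded and $\delta$-H\"older, uniformly in $\lambda\geq1$. The claim is that
$$\sum_{\log p\leq\ell}\frac{\log^2p}pH(\log p)=\int_0^\ell uH(u)\rd u+\OO(1).$$
The prime number theorem with its classical error term gives, for a constant $c$,
$$\sum_{\log p\leq u}\frac{\log^2p}p=\frac{u^2}2+c+\OO\left((1+u)^{-8/\delta}\right).$$
Cut $(0,\ell]$ at the points $j^{\delta/4}$, $j\geq1$. On the $j$th piece, the measures $\sum_pp^{-1}(\log p)^2\delta_{\log p}$ and $u\,\rd u$ have masses $\OO(j^{\delta/2-1})$, which differ by $\OO(j^{-2})$. The oscillation of $H$ on this piece is $\OO(j^{-3\delta/4})$. The total error is $\ll\sum_j(j^{-2}+j^{-1-\delta/4})\ll1$.
\end{proof}

Let $\EE$ denote the expectation obtained on replacing the $p^{-\ii\tau}$ by independent variables $z_p$, uniform on the unit circle. Distinct positive integers $a,b\leq Y$ satisfy $|\log(a/b)|\geq1/Y$. Hence, for $G=\sum_{a,b\leq Y}c_{a,b}(a/b)^{-\ii\tau}$,
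\begin{equation}\label{transfer}
|\E G-\EE G|\ll\frac Yt\sum_{a,b}|c_{a,b}|.
\end{equation}
The next lemma is the usual moment argument, as in \cite{Sel,BouKua}.

\begin{lemma}\label{lem:clt}
Let $f\neq0$ be admissible with $\sigma_f$ slowly varying, let $\lambda$ be mesoscopic, and put $\sigma=\sigma_f(N)$. There is $\e_t\to0$ such that, with
$$P=\re\sum_{\log p\leq\e_tL}b_pp^{-\ii\tau},$$
all moments of $P/\sigma$ converge to those of $\mathcal N$, and $\E|S-P-W(\tau)|^2=\oo(\sigma^2)$. In particular, (\ref{clt}) holds if $I_t(f,N)=\oo(\sigma^2)$.
\end{lemma}

\begin{proof}
As $f\neq0$, $\sigma$ is bounded away from zero. By slow variation we can choose $\e_t\to0$ with $\sigma_f(\e_tN)\sim\sigma$. From (\ref{MV}) and Lemma \ref{lem:var},
$$\E|D_{\delta L}-P|^2\ll\sigma^2-\sigma_f(\e_tN)^2+\lambda^{-2}=\oo(\sigma^2).$$
With Proposition \ref{prop:L2}, this gives the mean square estimate. By (\ref{transfer}), $\E P^k=\EE P^k+\OO(t^{-1+\oo(1)})$ for fixed $k$. Under $\EE$, $P/\sigma$ is a sum of independent centered variables, each bounded by $|b_p|/\sigma\ll1/\lambda$, and its variance $\sum|b_p|^2/(2\sigma^2)$ tends to $1$. It converges in law to $\mathcal N$ by Lindeberg's theorem. It is uniformly subgaussian by Hoeffding's inequality, so its moments converge too.
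\end{proof}

If $\sigma_f$ is slowly varying, then $\sigma_f(2x)^2\leq\sqrt2\,\sigma_f(x)^2$ for large $x$. By iteration and monotonicity, $\sigma_f(\alpha N)^2\ll(1+\sqrt\alpha)\sigma_f(N)^2$ for large $N$ and all $\alpha>0$. Together with (\ref{F}), this yields
\begin{equation}\label{potter}
\int_{\delta/2}^\infty\sigma_f(\alpha N)^2\frac{F_t(\alpha)}{\alpha^2}\rd\alpha\ll\sigma_f(N)^2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:all}]
By (\ref{H}),
$$\xi\frac{\rd}{\rd\xi}\log\sigma_f(\xi)^2=\frac{|m(\xi)|^2}{2\pi^2\sigma_f(\xi)^2}\to0,$$
so $\sigma_f$ is slowly varying. Also $|m(\alpha N)|=\oo(\sigma_f(\alpha N))$ uniformly in $\alpha\geq\delta/2$. Thus $I_t(f,N)=\oo(\sigma_f(N)^2)$ by (\ref{potter}), and Lemma \ref{lem:clt} applies. Under the assumptions of the last assertion, every nonzero linear combination of the $f_i$ satisfies (\ref{H}). We conclude by the Cram\'er--Wold theorem and polarization.
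\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ae}]
Let $N_0=L/\beta_t$, which tends to infinity. For $N_0<N_1\leq\infty$, Fubini's theorem gives
\begin{equation}\label{calderon}
\int_{N_0}^{N_1}I_t(f,N)\frac{\rd N}N=2\pi^2\int_{\delta/2}^\infty\left(\sigma_f(\alpha N_1)^2-\sigma_f(\alpha N_0)^2\right)\frac{F_t(\alpha)}{\alpha^2}\rd\alpha.
\end{equation}
For (i), choose one $\delta$ for all the $f_i$ and take $N_1=\infty$. By (\ref{F}),
$$
\int_1^{\beta_t}\sum_iI_t(f_i,L/\lambda)\frac{\rd\lambda}\lambda\ll\eta_t:=\frac1L+\sum_i\left(\sigma_{f_i}(\infty)^2-\sigma_{f_i}(\delta N_0/2)^2\right),
$$
and $\eta_t\to0$. Let $\mathcal E_t$ be the set of $\lambda\in[1,\beta_t]$ for which $\sum_iI_t(f_i,L/\lambda)>\sqrt{\eta_t}$. Its logarithmic measure is $\OO(\sqrt{\eta_t})$. Outside it, $I_t(f,N)\to0$ for every fixed linear combination $f$ of the $f_i$. If $f\neq0$, then $\sigma_f$ has a finite positive limit, so Lemma \ref{lem:clt} applies. As before, this gives (\ref{field}).

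For (ii), take $N_1=2N_0$. The difference in (\ref{calderon}) is $\oo(\sigma_f(\alpha N_0)^2)$, uniformly in $\alpha\geq\delta/2$. By (\ref{potter}), the left side is at most $\eta_t\sigma_f(N_0)^2$ for some positive $\eta_t\to0$. Let $\mathcal E_t$ be the set of $\lambda\in[\beta_t/2,\beta_t]$ for which $I_t(f,L/\lambda)>\sqrt{\eta_t}\,\sigma_f(N_0)^2$. Its logarithmic measure is at most $\sqrt{\eta_t}$, and Lemma \ref{lem:clt} applies outside it.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:AH}]
Under (\ref{AH}), the zeros near $\tau$ lie close to a lattice of step $\pi/L$. We show that $S$ is correlated with the position of this lattice.

{\it First step.} We have $\gamma_{n+1}-\gamma_n\to0$ by a theorem of Littlewood \cite[Chapter IX]{Tit}. For $t/2\leq\gamma_n\leq3t$, it follows that $2L(\gamma_{n+1}-\gamma_n)=4\pi(\tilde\gamma_{n+1}-\tilde\gamma_n)+\oo(1)$. So (\ref{AH}) implies
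$$\eta_t:=\max_{t/2\leq\gamma_n\leq3t}\big|e^{2\ii L(\gamma_{n+1}-\gamma_n)}-1\big|\to0.$$
Let $\gamma_+$ be the first ordinate larger than $\tau$, and put $Z=Z(\tau)=e^{2\ii L(\gamma_+-\tau)}$ and $h=\pi/(2L)$. Passing from each zero to the next, we find for fixed $R$
\begin{align}
|e^{2\ii L(\gamma-\tau)}-Z|&\leq\eta_t\nu_R(\tau)\quad\text{if }|\gamma-\tau|\leq R/L,\label{Z1}\\
|Z(\tau+h)+Z(\tau)|&\leq\eta_t\nu_2(\tau).\label{Z2}
\end{align}
Since $\E Z(\tau+h)=\E Z(\tau)+\oo(1)$, (\ref{Z2}) and (\ref{local}) show that $\E Z\to0$.

{\it Second step.} Fix $N\geq1$ and let $\lambda=L/N$. If $\int|G(x)|\log(2+|x|)\rd x<\infty$, then (\ref{first}), the Riemann--von Mangoldt formula and dominated convergence give
\begin{equation}\label{density}
\E\sum_\gamma G(\lambda(\gamma-\tau))\to\frac N{2\pi}\int G.
\end{equation}
Let $f_R=f\,\ind_{|x|\leq R,\,|f|\leq R}$. Using (\ref{Z1}) for $f_R$ and (\ref{density}) for $|f-f_R|$, we get
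$$
\E\sum_\gamma|f(\lambda(\gamma-\tau))|\,|e^{2\ii L(\gamma-\tau)}-Z|\leq R\eta_t\,\E\nu_{RN}(\tau)^2+\frac N\pi\int|f-f_R|+\oo(1).
$$
Letting $t\to\infty$ and then $R\to\infty$ shows that the left side tends to zero. Now apply (\ref{density}) to $G(x)=f(x)e^{-2\ii Nx}$. As $\E Z\to0$, we obtain
$$\E(\overline ZS)\to\frac N{2\pi}\hat f(2N)=\frac{m(2N)}{4\pi}.$$
Let $c=\limsup_{\xi\to\infty}|m(\xi)|/\sigma_f(\xi)\in(0,\infty]$. By slow variation there are $N_j\to\infty$ with $|m(2N_j)|/\sigma_f(N_j)\to c$. If $j(t)\to\infty$ slowly enough, the scale $\lambda=L/N_{j(t)}$ is mesoscopic and, with $\sigma=\sigma_f(N_{j(t)})$,
\begin{equation}\label{corr}
|\E(\overline ZS)|/\sigma\to c/(4\pi).
\end{equation}
If $c=\infty$, then $\E S^2/\sigma^2\to\infty$ and (\ref{clt}) fails. From now on we keep this scale and suppose $c<\infty$. By (\ref{potter}), $I_t(f,N)\ll\sigma^2$.

{\it Third step.} The polynomial $P$ of Lemma \ref{lem:clt} is almost orthogonal to $Z$ and to $W$. Indeed, (\ref{MV}) gives $\E|P(\tau+h)-P(\tau)|^2\ll\e_t^2\sigma^2$. With (\ref{Z2}) and (\ref{local}), this shows that shifting $\tau$ by $h$ turns $\E(\overline ZP)$ into $-\E(\overline ZP)+\oo(\sigma)$. But the shift changes this expectation by only $\OO(t^{-1+\oo(1)})$. Hence $\E(\overline ZP)=\oo(\sigma)$.

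For $|v|\geq\delta L/2$, the Fourier transform of $P\ind_{[t,2t]}$ at $v$ is $\OO(t^{\oo(1)}/|v|)$. By Plancherel's formula and Proposition \ref{prop:L2}, $\E(PW)\ll t^{-1/2+\oo(1)}\sigma$.

{\it Conclusion.} Suppose that $S/\sigma$ converges in law to $\mathcal N$. Along a subsequence, $(P/\sigma,W/\sigma)$ converges in law to a pair $(X,Y)$, where both $X$ and $X+Y$ are standard Gaussian. The variables $P/\sigma$ have bounded fourth moments and the $W/\sigma$ have bounded second moments. Their products are therefore uniformly integrable, and $\E(XY)=0$. It follows that $\E Y^2=0$, so $\E|W|=\oo(\sigma)$ along the subsequence. Then $\E(\overline ZS)=\oo(\sigma)$, contradicting (\ref{corr}).
\end{proof}

\section{Szeg{\H o} asymptotics}

In this section $f$ satisfies (\ref{BV}), so $|m|\leq B$ and
$$\sup|a_p|\ll p^{-1/2}\min(1,\log p/\lambda).$$
We have $\log\EE e^{a_p}=\frac12\EE a_p^2+\OO(\sup|a_p|^3)$ and $\EE a_p^2=\frac12|b_p|^2+\OO((\log p)^2/(\lambda p)^2)$. Summing over $p$ with Lemma \ref{lem:var},
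\begin{equation}\label{model}
\log\EE\, e^{A_\ell}=\tfrac12\sigma_f(\ell/\lambda)^2+\OO(\lambda^{-2}).
\end{equation}
This quantity may be large, so all errors have to be estimated after a change of measure. Write $\EE_\ell(\,\cdot\,)=\EE(e^{A_\ell}\,\cdot\,)/\EE e^{A_\ell}$. The $z_p$ remain independent under $\EE_\ell$.

\begin{lemma}\label{lem:tilt}
There is $C=C(\delta,B)$ such that, for all $\ell,\ell'\geq1$, $Q\in\mathcal Q_{\ell'}$, $s\in\RR$ and integers $k\geq1$,
$$\EE_\ell\, e^{sQ}\leq e^{C(|s|+s^2)},\qquad\EE_\ell\, Q^{2k}\leq(Ck)^k.$$
\end{lemma}

\begin{proof}
Under $\EE_\ell$ the density of $z_p$ is $1+\OO(p^{-1/2})$, so $\EE_\ell q_p\ll\log p/(\ell'p)$. By Hoeffding's lemma,
$$\log\EE_\ell\, e^{sQ}\leq C\sum_{\log p\leq\ell'}\left(|s|\frac{\log p}{\ell'p}+s^2\frac{\log^2p}{\ell'^2p}\right)\ll|s|+s^2.$$
The moment bound follows from $(sQ)^{2k}\leq(2k)!\,(e^{sQ}+e^{-sQ})$ with $s=\sqrt k$.
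\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lap}]
Let $w=w_f(1/N)$, and let $K_*\geq1/\delta$ be a sufficiently large constant depending on $\delta$ and $B$. Until the conclusion, no other constant depends on $K_*$. Set
$$K=K_*\left(1+(w+\lambda^{-2})^{-1/4}\right)\leq K_*(1+\sqrt L).$$
Put $K_j=2^jK$ and $\ell_j=L/K_j$ for $0\leq j\leq J$, where $J$ is defined by $1\leq\ell_J<2$. Let $U_j=A_{\ell_j}-A_{\ell_{j+1}}$ for $j<J$, and $U_J=A_{\ell_J}$. The $U_j$ involve disjoint sets of primes, and $U_j/C\in\mathcal Q_{\ell_j}$ for some constant $C$. Let $Q_j,Q_j'$ be given by Proposition \ref{prop:pw} with $\ell=\ell_j$, and define the events
$$
\mathcal B_j=\left\{\max(|U_j|,|Q_j|,|Q'_j|)>K_j^{2/3}\right\},\qquad\mathcal G_j=\bigcap_{i\geq j}\mathcal B_i^c.
$$
The event $\mathcal B_J$ is empty for large $t$, since its three polynomials are bounded and $K_J>L/2$. Finally let $\mathcal M=\EE e^{A_{\ell_0}}$. By Jensen's inequality $\EE e^{a_p}\geq1$, so $1\leq\EE e^{A_{\ell_j}}\leq\mathcal M$ for all $j$.

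{\it First step.} We replace exponentials by polynomials. For even $r$, the polynomial $e_r(x)=\sum_{n\leq r}x^n/n!$ is positive on $\RR$, and
\begin{equation}\label{taylor}
|e_r(x)e^{-x}-1|\leq e^{|x|-r}\sum_{n>r}\frac{(e|x|)^n}{n!}\leq e^{4|x|-r}.
\end{equation}
Let $r_i=2\lceil K_i^{3/4}\rceil$ and $\Pi_j=\prod_{i\geq j}e_{r_i}(U_i)>0$. As $4K_i^{2/3}\leq K_i^{3/4}$, (\ref{taylor}) gives
\begin{equation}\label{good}
e^{A_{\ell_j}}=\Pi_j\left(1+\OO(e^{-K^{3/4}})\right)\qquad\text{on }\mathcal G_j.
\end{equation}

{\it Second step.} We compute in the independent model. Under $\EE_{\ell_j}$, the variable $\Pi_je^{-A_{\ell_j}}$ is the product of the independent factors $e_{r_i}(U_i)e^{-U_i}$, $i\geq j$. By (\ref{taylor}) and Lemma \ref{lem:tilt}, the first two moments of the $i$th factor are $1+\OO(e^{-r_i})$. Those of the product are therefore $1+\OO(e^{-K^{3/4}})$. With the Cauchy--Schwarz inequality and Lemma \ref{lem:tilt}, we deduce
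\begin{equation}\label{mom}
\EE\,\Pi_0=\mathcal M\left(1+\OO(e^{-K^{3/4}})\right),\qquad\EE(\Pi_jQ^{2k})\leq\mathcal M(Ck)^k,
\end{equation}
for all $0\leq i,j\leq J$, $Q\in\mathcal Q_{\ell_i}$ and $k\geq1$.

{\it Third step.} We return to the average over $\tau$. An element of $\mathcal Q_\ell$ is a combination of the $n^{\pm\ii\tau}$ with $n\leq e^{2\ell}$, and the moduli of its coefficients add up to at most $e^\ell$. For $e_{r_i}(U_i)$ the corresponding sum is at most $e^{C+r_i\ell_i}$. Let $Q\in\mathcal Q_{\ell_i}$ and $0\leq k\leq K_i/100$. Then
$$
\Sigma:=2k\ell_i+\sum_{h=0}^Jr_h\ell_h\leq L\left(\tfrac1{50}+\OO(K^{-1/4})\right)\leq\frac L{10}.
$$
We may apply (\ref{transfer}) to $\Pi_jQ^{2k}$, with $Y=e^{2\Sigma}$ and $\sum|c_{a,b}|\leq e^{C(J+1)+\Sigma}$. As $J\ll\log L$, the error is at most $t^{-1/2}$. So (\ref{mom}) holds for $\E$ as well, up to an additive error $t^{-1/2}$. Take $k=\lfloor K_i/100\rfloor$ and recall that $\mathcal M\geq1$. Markov's inequality gives, for all $i,j$ and an absolute constant $c>0$,
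\begin{equation}\label{bad}
\E(\Pi_j\ind_{\mathcal B_i})\ll\mathcal M\left(CkK_i^{-4/3}\right)^k\ll\mathcal M\,e^{-cK_i\log K_i}.
\end{equation}

{\it Fourth step.} The complement of $\mathcal G_0$ is the union of the events $\mathcal G_{j+1}\cap\mathcal B_j$, $0\leq j<J$. On $\mathcal G_{j+1}$, Proposition \ref{prop:pw} gives $S\leq A_{\ell_{j+1}}+CK_j$. By (\ref{good}) and (\ref{bad}),
$$
0\leq\E(e^S\ind_{\mathcal G_0^c})\ll\sum_{j<J}e^{CK_j}\E(\Pi_{j+1}\ind_{\mathcal B_j})\ll\mathcal M\,e^{-K}.
$$
On $\mathcal G_0$, the same proposition gives $S=A_{\ell_0}+\OO(K^2w+1/\lambda)$. Moreover $\E(\Pi_0\ind_{\mathcal G_0^c})\ll\mathcal Me^{-K}$ by (\ref{bad}). Using (\ref{good}) and the value of $\E\,\Pi_0$, we obtain
$$
\E(e^S\ind_{\mathcal G_0})=\mathcal M\exp\left(\OO\big(K^2w+\lambda^{-1}+e^{-K^{3/4}}\big)\right).
$$

{\it Conclusion.} Since $w\leq2B$, the choice of $K$ ensures that $K^2w\ll\sqrt w$ and $e^{-K^{3/4}}\ll K^{-2}\ll\sqrt w+1/\lambda$. Adding the two contributions from the fourth step,
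$$\log\E\, e^S=\log\mathcal M+\OO(\sqrt w+1/\lambda).$$
By (\ref{model}), $\log\mathcal M=\frac12\sigma_f(N/K)^2+\OO(\lambda^{-2})$. Finally, (\ref{msmall}) gives
$$0\leq\sigma_f(N)^2-\sigma_f(N/K)^2\ll(Kw)^2\log K\ll\sqrt w,$$
which completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The expectation equals $\int_{[0,1]^n}\E\, e^{S_{t,\lambda}(f)}\rd u_1\cdots\rd u_n$, where
$$f=\pi\sqrt{2\mu}\sum_{i=1}^n\ind_{[0,u_i]}*\varphi_\e,\qquad f'=\pi\sqrt{2\mu}\Big(n\varphi_\e-\sum_{i=1}^n\varphi_\e(\cdot-u_i)\Big).$$
Uniformly in the $u_i$, condition (\ref{BV}) holds with a fixed $B$, and we have
$$w_f(1/N)\ll\frac1{\e N}\to0,\qquad\sigma_f(\infty)^2-\sigma_f(N)^2\ll\int_{\e N}^\infty|\hat\varphi(\xi)|^2\frac{\rd\xi}\xi\to0.$$
By Theorem \ref{thm:lap}, $\E\, e^{S_{t,\lambda}(f)}\sim e^{\sigma_f(\infty)^2/2}$ uniformly. Let
$$G_\e(u)=-\iint\varphi(x)\varphi(y)\log|u+\e(x-y)|\rd x\rd y.$$
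The classical identity $\sigma_f(\infty)^2=-\frac1{2\pi^2}\iint f'(x)f'(y)\log|x-y|\rd x\rd y$ gives
$$
\frac12\sigma_f(\infty)^2=\mu\frac{n(n+1)}2G_\e(0)-\mu n\sum_iG_\e(u_i)+\mu\sum_{i<j}G_\e(u_i-u_j).
$$
Here $G_\e(0)=c_\varphi-\log\e$, so the first term cancels the normalization. Moreover $G_\e(u)\to-\log|u|$ for $u\neq0$, and $G_\e(u)=-\log\max(|u|,\e)+\OO(1)$. The normalized integrand is thus $\OO(\prod_{i<j}|u_i-u_j|^{-\mu})$. This is the integrand of a Selberg integral, which converges because $n\mu<2$. The result follows by dominated convergence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{RH} \emph{The Alp\"oge--Claude proof of the Riemann hypothesis}, arXiv:2612.09198 (2026).

\bibitem{Bal} S. Baluyot, \emph{On the pair correlation conjecture and the alternative hypothesis}, J. Number Theory 169 (2016).

\bibitem{BonHea} A. Bondarenko and W. Heap, \emph{Half-sized gaps between zeros of the Riemann zeta function}, arXiv:2610.26038 (2026).

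\bibitem{BouKua} P. Bourgade and J. Kuan, \emph{Strong Szeg{\H o} asymptotics and zeros of the zeta function}, Comm. Pure Appl. Math. 67 (2014); arXiv:1203.5328.

\bibitem{DiaEva} P. Diaconis and S. N. Evans, \emph{Linear functionals of eigenvalues of random matrices}, Trans. Amer. Math. Soc. 353 (2001).

\bibitem{FarGonLee} D. W. Farmer, S. M. Gonek and Y. Lee, \emph{Pair correlation of the zeros of the derivative of the Riemann $\xi$-function}, J. London Math. Soc. 90 (2014).

\bibitem{Fuj} A. Fujii, \emph{On the zeros of Dirichlet $L$-functions. I}, Trans. Amer. Math. Soc. 196 (1974).

\bibitem{Gol} D. A. Goldston, \emph{On the function $S(T)$ in the theory of the Riemann zeta-function}, J. Number Theory 27 (1987).

\bibitem{GolGon} D. A. Goldston and S. M. Gonek, \emph{A note on $S(t)$ and the zeros of the Riemann zeta-function}, Bull. London Math. Soc. 39 (2007).

\bibitem{Har} A. J. Harper, \emph{Sharp conditional bounds for moments of the Riemann zeta function}, arXiv:1305.4618.

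\bibitem{HugRud} C. P. Hughes and Z. Rudnick, \emph{Linear statistics for zeros of Riemann's zeta function}, C. R. Math. Acad. Sci. Paris 335 (2002).

\bibitem{Ino} S. Inoue, \emph{Exponential moments of the logarithm of the Riemann zeta-function twisted by arguments}, arXiv:2208.11442.

\bibitem{LagRod} J. C. Lagarias and B. Rodgers, \emph{Higher correlations and the Alternative Hypothesis}, Q. J. Math. 71 (2020); arXiv:1905.12123.

\bibitem{LamOstSim} G. Lambert, D. Ostrovsky and N. Simm, \emph{Subcritical multiplicative chaos for regularized counting statistics from random matrix theory}, Comm. Math. Phys. 360 (2018).

\bibitem{MapRod} K. Maples and B. Rodgers, \emph{Bootstrapped zero density estimates and a central limit theorem for the zeros of the zeta function}, Int. J. Number Theory 11 (2015); arXiv:1404.3080.

\bibitem{Mon} H. L. Montgomery, \emph{The pair correlation of zeros of the zeta function}, Proc. Sympos. Pure Math. 24 (1973).

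\bibitem{MonVau} H. L. Montgomery and R. C. Vaughan, \emph{Hilbert's inequality}, J. London Math. Soc. (2) 8 (1974).

\bibitem{Naj} J. Najnudel, \emph{Exponential moments of the argument of the Riemann zeta function on the critical line}, Mathematika 66 (2020); arXiv:1804.00343.

\bibitem{Ost} D. Ostrovsky, \emph{On Riemann zeroes, lognormal multiplicative chaos, and Selberg integral}, Nonlinearity 29 (2016); arXiv:1506.07488.

\bibitem{RadSou} M. Radziwi{\l}{\l} and K. Soundararajan, \emph{Moments and distribution of central $L$-values of quadratic twists of elliptic curves}, Invent. Math. 202 (2015).

\bibitem{Rod} B. Rodgers, \emph{A central limit theorem for the zeroes of the zeta function}, Int. J. Number Theory 10 (2014); arXiv:1205.0303.

\bibitem{RudSar} Z. Rudnick and P. Sarnak, \emph{Zeros of principal $L$-functions and random matrix theory}, Duke Math. J. 81 (1996).

\bibitem{Sel} A. Selberg, \emph{Contributions to the theory of the Riemann zeta-function}, Arch. Math. Naturvid. 48 (1946).

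\bibitem{Sim} B. Simon, \emph{Orthogonal Polynomials on the Unit Circle, Part 1}, Amer. Math. Soc., 2005.

\bibitem{Sos} A. Soshnikov, \emph{The central limit theorem for local linear statistics in classical compact groups and related combinatorial identities}, Ann. Probab. 28 (2000).

\bibitem{Sou} K. Soundararajan, \emph{Moments of the Riemann zeta function}, Ann. of Math. 170 (2009).

\bibitem{Tit} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., Oxford University Press, 1986.

\end{thebibliography}

\end{document}
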